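# A short proof of the logarithmic shear bound for spiralling triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie proved that every hyperbolic surface of genus $g$ with $n$ cusps has a spiralling triangulation with shears at most $12\log(8\pi(2g-2+n))+25$. We give a short, self-contained proof, with the smaller bound $6\log(4g-2+2n)$. The main point is an elementary inequality. It bounds the shear along a leaf by the distance that any chosen point is moved by the deck transformations fixing the two ends of the leaf.

## 1. Introduction

Let $X=\mathbb H^2/\Pi$ be a complete oriented hyperbolic surface of finite area, of genus $g$ with $n\ge0$ cusps. A *spiralling triangulation* of $X$ is a geodesic lamination with finitely many leaves that cuts $X$ into ideal triangles. Each end of a non-closed leaf runs out a cusp or spirals onto a closed leaf. A lift of a non-closed leaf $\lambda$ is a side of two ideal triangles. Their inscribed circles each touch it at one point, and the *shear* $S_\lambda$ is the signed distance between these two points.

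### Previous results

Abadie [1] proved that $X$ has a spiralling triangulation with
$$|S_\lambda|\le 12\log\bigl(8\pi(2g-2+n)\bigr)+25$$
for every non-closed leaf $\lambda$. To my knowledge this is the best previous bound, and [1] contains the only proof. See [2] for applications. That proof builds on Parlier's hexagon decompositions of logarithmic length [9, Theorem 1.3]. For triangulations without closed leaves, Jiang had earlier obtained a bound that depends on the systole; see the account in [1].

### What is new

**Theorem.** *Let $R=\operatorname{arccosh}(2g-1+n)$. Then $X$ has a spiralling triangulation whose closed leaves have length at most $2R$ and whose non-closed leaves satisfy*
$$|S_\lambda|\le 6R<6\log(4g-2+2n).$$

Since $4g-2+2n\le 4(2g-2+n)$, this implies Abadie's theorem for all $(g,n)$, with less than half the bound.

The main contribution is the simpler proof. The argument of [1] removes collars iteratively to build a hexagon decomposition with short truncated arcs. It then compares different truncations and shows that the tangency points avoid the thin part. Finally, it compares each ideal triangle with a truncated hexagon by a case analysis.

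Here one inequality, Lemma 1, does all the estimating of shears. To apply it, we only need the two ends of each leaf to be fixed by deck transformations that move a common point a short distance. The dual of a piecewise linear Voronoi diagram has this property by construction. We use no collar lemma, thin part, truncation or hexagon, and no result of [1] or [9].

Several ideas are borrowed. Cutting along short geodesics and then dualising a Voronoi diagram is Parlier's strategy [9], also followed in [1]. For Voronoi duality on surfaces see Bowditch–Epstein [5]. Linear weights come from the Epstein–Penner construction [7] and its generalisations; see Lutz [8]. We prove the version we need. For a leaf joining two cusps, the observation behind Lemma 1 appears in [3, Lemma 2.2].

### Standard facts

Write $\ell(A)$ for the translation length of $A\in\Pi$, which is $0$ if $A$ is parabolic. We use the following textbook facts [4, 6].

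**(F1)** In the upper half-plane,
$$2\sinh\frac{d(z,w)}2=\frac{|z-w|}{\sqrt{\operatorname{Im}z\,\operatorname{Im}w}}.$$
If $A$ is hyperbolic with axis $L$, then $\sinh\frac{d(z,Az)}2=\sinh\frac{\ell(A)}2\,\cosh d(z,L)$.

**(F2)** The stabiliser in $\Pi$ of an ideal point is cyclic. So two nontrivial elements with a common fixed point have the same fixed points.

**(F3)** A shortest non-contractible loop based at $x\in X$ is simple, and its length is twice the injectivity radius at $x$. A simple non-contractible loop either represents a parabolic element or is freely homotopic to a simple closed geodesic of no greater length.

## 2. Shear is bounded by displacement

**Lemma 1.** *Let $\lambda$ be a non-closed leaf of any spiralling triangulation of $X$. Let $p,q$ be the endpoints of a lift of $\lambda$, and let $A,B\in\Pi\setminus\{1\}$ fix $p,q$ respectively. Then for every $z\in\mathbb H^2$,*
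$$2|S_\lambda|\le \ell(A)+d(z,Az)+\ell(B)+d(z,Bz).$$

*Proof.* Normalise in the upper half-plane so that $p=\infty$, $q=0$ and $|z|=1$. Let $(0,t,\infty)$ be either of the two triangles adjacent to the lift. Its inscribed circle touches the lift at $i|t|$.

Write $Aw=aw+b$, where $a=e^{\pm\ell(A)}$. Since $\lambda$ is not closed, $b\neq0$. Replacing $A$ by $A^{-1}$ if necessary, we may assume that $b$ has the same sign as $t$. The vertical line over $b=A(0)$ is another lift of $\lambda$, so it misses the interior of the triangle. Hence $|t|\le|b|$.

Since $|z|=1$, we have $|Az-z|=|a-1+b\bar z|\ge|b|\operatorname{Im}z$. So (F1) gives $|b|\le2\sqrt a\,\sinh\frac{d(z,Az)}2$, and therefore
$$2\log|t|\le \ell(A)+d(z,Az).$$
The isometry $w\mapsto-1/w$ exchanges $p$ and $q$ and preserves the condition $|z|=1$. The same argument thus gives
$$-2\log|t|\le \ell(B)+d(z,Bz).$$
Up to sign, $S_\lambda$ is the difference of the values of $\log|t|$ for the two triangles. ∎

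## 3. Cutting along short geodesics

Let $\Gamma$ be any maximal family, possibly empty, of disjoint simple closed geodesics of length at most $2R$. Cut $X$ along $\Gamma$ and let $Y$ be one of the finitely many pieces. Write $Y=\Omega/G$, where $\Omega\subset\mathbb H^2$ is a closed convex region bounded by lifts of $\Gamma$, and $G$ is its stabiliser in $\Pi$. Orient each component of $\partial Y$ arbitrarily.

A *site* is an ideal point $p$ of $\Omega$ that is either a parabolic fixed point of $G$ or the forward endpoint of a boundary line $L_p$ of $\Omega$. Let $A_p$ generate the stabiliser of $p$ in $G$, so that $\ell(A_p)\le2R$. By (F2), $A_p$ and $A_q$ have no common fixed point when $p\ne q$.

Define $f_p\colon\Omega\to[0,\infty)$ by
$$f_p(z)^2=\sinh^2\frac{d(z,A_pz)}2-\sinh^2\frac{\ell(A_p)}2. \tag{1}$$
By (F1),
$$f_p(z)=\sinh\frac{\ell(A_p)}2\,\sinh d(z,L_p)\qquad\text{or}\qquad f_p(z)=\frac{|b|}{2\operatorname{Im}z}, \tag{2}$$
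according as $A_p$ is hyperbolic, or parabolic and normalised to $z\mapsto z+b$.

**Lemma 2.** *For every $z\in\Omega$ there is a site $p$ with $f_p(z)\le\sinh^2R$. Every such site satisfies $d(z,A_pz)\le4R$.*

*Proof.* A disc of radius $R$ has area $2\pi(\cosh R-1)=\operatorname{area}(X)$. So by (F3), the image of $z$ in $X$ lies on a simple non-contractible loop of length at most $2R$.

If this loop meets $\Gamma$, then $z$ is within distance $R$ of some boundary line $L_p$, and (2) gives $f_p(z)\le\sinh^2R$.

Otherwise the loop represents an element $A\in G$ with $d(z,Az)\le2R$. If $A$ is hyperbolic, its axis lies in the $A$-invariant closed convex set $\Omega$ and covers a simple closed geodesic of length at most $2R$. By maximality of $\Gamma$, the axis is a boundary line of $\Omega$. So whether $A$ is hyperbolic or parabolic, it is a nonzero power of some $A_p$. Since $\cosh R\ge2$,
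$$f_p(z)\le\sinh\frac{d(z,A_pz)}2\le\sinh\frac{d(z,Az)}2\le\sinh R\le\sinh^2R.$$

Finally, if $f_p(z)\le\sinh^2R$, then (1) gives
$$\sinh^2\frac{d(z,A_pz)}2\le\sinh^4R+\sinh^2R=\sinh^2R\,\cosh^2R\le\sinh^2 2R.\qquad∎$$

## 4. The triangulation

For $z\in\Omega$, let $N(z)$ be the set of sites $p$ that minimise $f_p(z)$. Define the *cell* of $p$ to be $V_p=\{z\in\Omega:p\in N(z)\}$.

By discreteness, only finitely many elements of $G$ move some point of a given compact set by at most $4R$. So Lemma 2 shows that the minimum exists, that the cells form a locally finite closed cover of $\Omega$, and that
$$d(z,A_pz)\le4R\qquad\text{for all }p\in N(z). \tag{3}$$

Call $v\in\Omega$ a *vertex* if $N(v)$ has at least three elements. In that case let $Q_v$ be the ideal polygon spanned by $N(v)$. It lies in the interior of $\Omega$, since only one endpoint of each boundary line is a site.

**Lemma 3.** *The polygons $Q_v$ tile the interior of $\Omega$ side to side, and $G$ permutes them freely with finitely many orbits.*

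*Proof.* We use the Klein model, in which geodesics are straight. Both functions in (2) are restrictions of linear forms in the hyperboloid model. Thus in the Klein disc,
$$f_p(z)=\frac{h_p(z)}{\sqrt{1-|z|^2}}\qquad(z\in\Omega),$$
where $h_p$ is an affine function. Its zero set is the straight line containing $L_p$ or, in the parabolic case, the tangent to the circle at $p$.

The cells are therefore convex, and $h_p(p)=0<h_q(p)$ for distinct sites $p,q$. If $p\in N(z)$, then $h_q-h_p$ is nonnegative at $z$ and positive at $p$. Hence
$$p\in N(z)\quad\Longrightarrow\quad N(w)=\{p\}\ \text{ for all $w$ in the open segment }(z,p). \tag{4}$$

*Step 1. For $p\neq q$, a nonempty intersection $V_p\cap V_q$ is a compact segment, possibly a point, whose endpoints are vertices.*

It is a closed convex subset of the line $h_p=h_q$. By (3), an ideal accumulation point would be fixed by both $A_p$ and $A_q$, so it is compact. It misses $\partial\Omega$, because on a boundary line $L_r$ only $f_r$ vanishes. If $N(z)=\{p,q\}$, then no other cell meets a small neighbourhood of $z$, so the segment extends on both sides of $z$. Thus its endpoints are vertices.

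In particular, vertices exist. Indeed, $\Omega$ has more than two ideal points, while by (3) a cell has at most two. So $\Omega$ is not a single cell, and by connectedness two cells meet.

*Step 2. If $v\ne w$ are vertices, then $Q_v$ and $Q_w$ have disjoint interiors.*

Let the *star* of $v$ be the union of the rays $[v,p)$ for $p\in N(v)$. By (4), it contains no other vertex. A ray of the star of $v$ cannot meet a ray of the star of $w$. If the two rays end at different sites, this follows from (4). If they ended at the same site and met, one would contain the origin of the other.

So the star of $w$ lies in one of the sectors into which the star of $v$ cuts the disc. Hence $N(w)$ lies in the closed arc between two consecutive points of $N(v)$. The side of $Q_v$ joining these points separates the two interiors.

*Step 3. Every side $pq$ of $Q_v$ is a side of a second polygon.*

The affine functions $h_r$, $r\in N(v)$, agree at $v$. So the cells divide a small disc around $v$ into sectors with apex $v$, one for each $r\in N(v)$. By (4), the direction from $v$ to $r$ belongs to the sector $V_r$ and to no other. The sectors therefore occur in the same cyclic order as the sites.

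Thus $V_p\cap V_q$ is a segment of positive length. By Step 1, it has an endpoint $w\ne v$ that is a vertex, and $p,q\in N(w)$. By Step 2, $pq$ is a side of $Q_w$, and the two polygons lie on opposite sides of it.

*Step 4. There are finitely many orbits, and the polygons cover.*

The construction is $G$-equivariant, and $G$ acts freely on the vertices. By Step 2, the interiors of the polygons, one from each orbit, embed disjointly in $Y$. Each has area at least $\pi$, so there are finitely many orbits.

The sides therefore project to finitely many disjoint simple geodesics in $Y$. Since the sides end at sites, each end of these geodesics runs out a cusp or spirals onto $\partial Y$. It follows that a compact segment in the interior of $\Omega$ meets only finitely many sides.

Join an interior point of some polygon to an arbitrary interior point of $\Omega$ by a segment. By Step 3, whenever the segment leaves a polygon it enters another. This happens finitely often, so the segment ends in a polygon. ∎

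### Proof of the Theorem

Cut the polygons $Q_v$ into ideal triangles by diagonals, chosen $G$-equivariantly, and project to $Y$. Do this in every piece $Y$, and add the curves of $\Gamma$. By Lemma 3, the result is a spiralling triangulation of $X$. Its closed leaves are the curves of $\Gamma$, which have length at most $2R$.

Every non-closed leaf $\lambda$ lifts to a side or diagonal of some $Q_v$, so the endpoints $p,q$ of this lift both lie in $N(v)$. Apply Lemma 1 with $A=A_p$, $B=A_q$ and $z=v$. By (3),
$$2|S_\lambda|\le 2R+4R+2R+4R=12R.$$
Finally, $e^R<2\cosh R=4g-2+2n$. ∎

**Remark.** The orientations of the boundary components were arbitrary. So the direction of spiralling can be prescribed independently on each side of each curve of $\Gamma$. In particular, the Theorem holds with the spiralling convention of [1], and also with that of [2].

## References

1. M. Abadie, *Bounding shears of spiralling triangulations on hyperbolic surfaces*, arXiv:2512.09818.
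2. M. Abadie, *Hexagon decompositions and the Weil–Petersson metric*, arXiv:2609.31278.
3. M. Abadie, *A Wolpert Theorem for shearing coordinates*, arXiv:2611.05045.
4. A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.
5. B. H. Bowditch and D. B. A. Epstein, *Natural triangulations associated to a surface*, Topology 27 (1988), 91–117.
6. P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Progress in Mathematics 106, Birkhäuser, 1992.
7. D. B. A. Epstein and R. C. Penner, *Euclidean decompositions of noncompact hyperbolic manifolds*, J. Differential Geom. 27 (1988), 67–80.
8. C. O. R. Lutz, *Canonical tessellations of decorated hyperbolic surfaces*, arXiv:2206.13461.
9. H. Parlier, *Interrogating surface length spectra and quantifying isospectrality*, Math. Ann. 370 (2018); arXiv:1611.02040.
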